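# Exact thermalization of a qubit through a leaky resonator in minimum time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven leaky resonator was recently shown to heat a superconducting qubit toward a quasi-thermal state in hundreds of nanoseconds. We determine the shortest time in which this circuit can thermalize the qubit exactly, allowing arbitrary drives and detunings and keeping all photon numbers. A randomized pulse sequence takes every initial state to the Gibbs state of any chosen temperature, and we prove that no control does so sooner. At every finite positive temperature the qubit can then be held in that state indefinitely. We also find the exact minimum time for heating or cooling a known thermal state with a coherent drive, and we bound from both sides the time such a drive needs for an unknown state. With the measured Xmon parameters and instantaneous pulses, the optimal thermalization time is 22–40 ns at the temperatures reached in the experiment.

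*Introduction –* Engineered dissipation is an established way of preparing quantum states [1,2]. Thermal machines built from superconducting circuits [3] require it to set the temperature of a qubit quickly. A quantum-circuit refrigerator heats a transmon to about 500 mK in 100 ns [4]. You *et al.* [5] showed that a leaky resonator and one microwave tone are enough to tune the effective temperature up to infinity. They described the relaxation by three dressed channel states and read the temperature from the excited population. Their work leaves open whether the circuit can produce an exact Gibbs state, and how fast it can do so.

Minimum times have been studied extensively for qubits in memoryless baths [6–8]. A resonant resonator has memory, so each pulse changes the dissipation that follows it. Mukherjee *et al.* [9] found heating and cooling times for the damped Jaynes-Cummings model with the dissipator held fixed, and noted that this assumption is unjustified when pulses act at intermediate times. For a two-level ancilla, resonant exchange gives the fastest purification, both with damping and frequency control [10] and without damping under general control [11]. For larger ancillas, Ref. [11] gives numerical evidence with three and four levels. Control in bosonic environments has also been optimized numerically [12,13]. The obstacle to a proof is that a drive opens the whole Jaynes-Cummings ladder, whose couplings grow without bound.

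Here we solve the problem on the full ladder. The key is an inequality for the part of the evolution in which the resonator gains no photon beyond the classical field. It holds for every drive and gives minimum times that explicit protocols attain. We then show how to keep the qubit at its target after arrival with the coupling left on, whereas the finite-time optimum of Ref. [10] requires decoupling. The asymptotic quasi-equilibrium of Ref. [5] is thereby replaced by an exact stationary Gibbs state of the qubit, reached at the earliest possible time. Our controls are tailored to a known qubit, so the setting differs from that of the Planckian bound [14].

*Vacuum channel –* In the frame rotating at the resonator frequency, the circuit has the Hamiltonian

$$H=\Delta(t)\sigma_+\sigma_-+\eta(a^\dagger\sigma_-+a\sigma_+)+\Omega(t)a^\dagger+\Omega^*(t)a, \tag{1}$$

where the detuning $\Delta$ is set by the flux bias. The joint state obeys

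$$\dot\varrho=-i[H,\varrho]+\kappa\mathcal D[a]\varrho+\gamma\mathcal D[\sigma_-]\varrho, \tag{2}$$

with $\mathcal D[L]\varrho=L\varrho L^\dagger-\{L^\dagger L,\varrho\}/2$, $\kappa>0$ and $\gamma\ge0$. The resonator starts in vacuum. The target is

$$\rho_p=(1-p)|g\rangle\langle g|+p|e\rangle\langle e|,\qquad p=\big(1+e^{\hbar\omega_q/k_BT}\big)^{-1},$$

where $\omega_q$ is the nominal qubit frequency.

A displacement of the resonator turns $\Omega$ into an arbitrary transverse field on the qubit. A *control* is any locally integrable choice of this field and of $\Delta$, applied without measurement feedback. As usual in time-optimal control [15], it may also contain instantaneous qubit rotations, finitely many in any finite time. A control is *coherent* if it is the same in every run. It is *randomized* if it is drawn from a distribution, in which case the state is averaged over runs.

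Without drive and on resonance, the excited amplitude is

$$c(t)=e^{-(\kappa+\gamma)t/4}\Big[\cos wt+\frac{\kappa-\gamma}{4w}\sin wt\Big],\qquad w^2=\eta^2-\frac{(\kappa-\gamma)^2}{16}. \tag{3}$$

It decreases from 1 to 0 on an interval $[0,t_0]$, where $t_0$ may be infinite. Times defined through $c$ are always taken in this interval.

For a coherent control, let $K(t)$ be the Kraus operator of the qubit for the event that no jump has occurred and the displaced resonator is empty. We call this event the vacuum channel. Section II of the Supplement proves that

$$K^\dagger(t)K(t)\ge c(t)^2\,\mathbb 1,\qquad 0\le t\le t_0, \tag{4}$$

for every control. Hence neither eigenvalue of the qubit state can fall below $c(t)^2$ times its initial value.

It follows that the minimum time $t_{\rm h}$ for a coherent control to take $\rho_{p_0}$ to a different state $\rho_p$, with $p_0,p\le1/2$, is given by

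$$c(t_{\rm h})^2=\min\Big\{\frac{p}{p_0},\frac{1-p}{1-p_0}\Big\}. \tag{5}$$

Free exchange attains this time for cooling, and free exchange between two $\pi$ pulses attains it for heating. A further $\pi$ pulse reverses the sign of the temperature. These simple protocols appear in Refs. [6,9]. Equation (4) shows that no intermediate pulse and no use of higher photon numbers improves on them.

*Finite-time quasi-equilibrium –* A thermal contact should also erase the initial state. We say that a control *thermalizes* the qubit at time $t$ if its output is $\rho_p$ for every input. Our main result has two parts.

(i) For $0<p<1$, the minimum thermalization time $t_{\rm th}$ over all controls, coherent or randomized, is given by

$$c(t_{\rm th})^2=2\min\{p,1-p\}=1-\tanh\frac{\hbar\omega_q}{2k_B|T|}. \tag{6}$$

(ii) For $0<T<\infty$, there is a randomized control under which the qubit state equals $\rho_p$ for every input and at every $t\ge t_{\rm th}$.

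To attain Eq. (6), apply one of $\mathbb 1,\sigma_x,\sigma_y,\sigma_z$ at random, which is the standard Pauli twirl. Then wait for $t_{\rm th}$, and add a $\pi$ pulse if $T<0$. The lower bound also holds at any bath temperature and in the presence of pure dephasing.

Before $t_{\rm th}$, the least possible worst-case trace distance from $\rho_p$ is exactly $c(t)^2/2-\min\{p,1-p\}$. At $p=0$ this gives the optimal reset error at every time. It proves, for an oscillator ancilla starting in vacuum, the reset limit suggested by the numerics of Ref. [11].

For part (ii), we apply $\pi$ pulses at random times with a rate $\nu(t)$ that replaces the excitation lost by the qubit. Meanwhile $\Delta(t)$ locks the phase of the qubit-resonator coherence so that no energy flows back from the resonator. Both functions are computed in advance and are independent of the input. This is a form of tracking control, whose fields can diverge in finite time [16]. Section III proves that here they stay bounded forever.

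Randomness is necessary for part (ii) whenever $\gamma>0$. Let $\alpha$ be the classical resonator field, $n$ the photon number in the displaced frame, and $P_e$ the excited population. Equation (2) gives

$$\frac{d}{dt}(P_e+n)=-\gamma P_e-\kappa n-2\eta\,{\rm Im}\big(\alpha^*\langle\sigma_-\rangle\big). \tag{7}$$

If a coherent control held the qubit in $\rho_p$, then $\dot n\le-\gamma p$, and $n$ would become negative in finite time. In particular, a steady state under a single tone has $2\eta|\alpha\langle\sigma_-\rangle|\ge\gamma P_e+\kappa n$. Within Eq. (2), it is a Gibbs state only after averaging over the drive phase.

*Coherent transduction –* A coherent control can still thermalize the qubit at one chosen time, drawing all the entropy from entanglement with the field. In this section we set $\gamma=0$. Let $t_{\rm coh}$ be the infimum of the times at which coherent controls thermalize the qubit to arbitrary accuracy. Section IV proves that

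$$t_{\rm coh}\ge\frac1\eta\Big[\frac\pi2+\arcsin\sqrt{p(1-p)}\Big]. \tag{8}$$

The advantage of randomness is therefore pronounced at high temperature. As $T\to\infty$, $t_{\rm th}$ vanishes while this bound rises to $2\pi/3\eta$.

For $\kappa<4\eta$ there is also an explicit protocol. After free exchange for $t_0$, the qubit is in $|g\rangle$, but the resonator retains a record of the input. A strong resonant drive then couples $\sigma_x$ to a single field quadrature [17]. One suitably timed echo pulse cancels all dependence on that record and leaves only the vacuum noise entering through the leak. In the strong-drive limit, the output is exactly $\rho_p$ after a further time $\tau$ given by

$$\frac{8\eta^2}{\kappa^2}\Big[\frac{\kappa\tau}{4}-\tanh\frac{\kappa\tau}{4}\Big]=-\ln|1-2p|, \tag{9}$$

as derived in Sec. V. Thus $t_{\rm coh}\le t_0+\tau$ at every finite temperature of either sign. This bound meets Eq. (6) as $p\to0$. At other temperatures we have only bracketed $t_{\rm coh}$.

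Table I evaluates these formulas for the device and temperatures of Ref. [5].

| $T$ (mK) | $p$ | $t_{\rm h}$ from the ground state (ns) | $t_{\rm th}$ (ns) | $t_{\rm coh}$ (ns) |
|---|---|---|---|---|
| 150 | 0.149 | 16 | 40 | 77–188 |
| 190 | 0.202 | 19 | 36 | 79–205 |
| 300 | 0.295 | 23 | 28 | 81–233 |
| 450 | 0.359 | 26 | 22 | 82–254 |
| $\infty$ | 0.5 | 32 | 0 | $\ge83$ |

Table I. Times for $\eta/2\pi=4$ MHz, $\kappa/2\pi=1.2$ MHz, $1/\gamma=5.2\ \mu$s and $\omega_q/2\pi=5.445$ GHz. The last column uses $\gamma=0$. The neglected bath occupation at 20 mK is $2\times10^{-6}$.

These times exclude pulse durations. Section VI shows that smooth, bounded, randomized drives thermalize the qubit exactly at times arbitrarily close to $t_{\rm th}$. Fast pulses are nevertheless demanding. A triangular $\pi$ pulse of length $\delta$ sent through the resonator needs $|\Omega|\approx2\pi/\eta\delta^2$. For $\delta=10$ ns this is $2\pi\times0.4$ GHz, far above the amplitudes of Ref. [5], so a direct qubit line would be preferable. The pulses must also be slow enough for the two-level description to hold.

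In summary, we have found the exact minimum time in which a driven leaky resonator can thermalize a qubit, together with a protocol that attains it and, at positive temperature, maintains the Gibbs state afterward. The same inequality fixes the minimum time for any coherent change of a known temperature. The results need no photon-number truncation and no weak-drive approximation.

# Supplementary Materials

## I. DISPLACING THE MASTER EQUATION

Following Ref. [18], write $a=b+\alpha$ with $\dot\alpha=-\kappa\alpha/2-i\Omega$ and $\alpha(0)=0$. Equation (2) keeps its form, with $b$ in place of $a$ and

$$H=h(t)+\eta(b^\dagger\sigma_-+b\sigma_+),\qquad h=\Delta\sigma_+\sigma_-+\eta(\alpha\sigma_++\alpha^*\sigma_-). \tag{S1}$$

The displacement does not change the qubit state. Conversely, any smooth $\alpha$ with $\alpha(0)=0$ is produced by $\Omega=i(\dot\alpha+\kappa\alpha/2)$. Fock states below refer to $b$, and $n=\langle b^\dagger b\rangle$. The exchange term conserves $N=\sigma_+\sigma_-+b^\dagger b$, so only $h$ and the dissipators contribute to $d\langle N\rangle/dt$. This gives Eq. (7).

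The no-jump propagator [19] is the contraction $V(t)$ defined by

$$\dot V=-\Big(iH+\frac\kappa2b^\dagger b+\frac\gamma2\sigma_+\sigma_-\Big)V,\qquad V(0)=\mathbb 1. \tag{S2}$$

Expand the evolution in the number of jumps and trace over the resonator in the Fock basis. The qubit channel becomes

$$\Lambda_t(\rho)=K\rho K^\dagger+\Lambda'_t(\rho),\qquad K=\langle0|V|0\rangle, \tag{S3}$$

with $\Lambda'_t$ completely positive.

For $h=0$, we have $V|e,0\rangle=c|e,0\rangle-id|g,1\rangle$, where

$$\dot c=-\eta d-\frac\gamma2c,\qquad \dot d=\eta c-\frac\kappa2d,\qquad c(0)=1,\quad d(0)=0. \tag{S4}$$

This gives Eq. (3). Every jump ends in the stationary state $|g,0\rangle$. Free exchange therefore multiplies $P_e$ by $c^2$ and the qubit coherence by $c$.

Before the first zero $t_0$ of $c$, the second equation gives $d>0$, and the first then gives $\dot c<0$. If $t_0=\infty$, then $c\to0$ because both eigenvalues of the system (S4) have negative real part.

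We also need the average effect of $\pi$ pulses applied at Poisson rate $\nu$, each about $x$ or $y$ with equal probability. They add to the master equation the term

$$\frac\nu2(\sigma_x\varrho\sigma_x+\sigma_y\varrho\sigma_y-2\varrho)=\nu\big(\mathcal D[\sigma_-]+\mathcal D[\sigma_+]\big)\varrho. \tag{S5}$$

## II. BOUNDING THE VACUUM CHANNEL

The argument is of Mandelstam-Tamm type [20], with the damping retained so that the bound is sharp. For a unit qubit vector $\psi$, split $V|\psi,0\rangle=|u\rangle+|v\rangle$ into its zero-photon part and the remainder. Let $s=\|u\|=\|K\psi\|$ and $r=\|v\|$.

Neither $h$ nor an instantaneous rotation changes $s$ or $r$. Equation (S2) gives

$$\begin{aligned}
\frac{d}{dt}s^2&=2\,{\rm Im}\langle u|H|v\rangle-\gamma\|\sigma_-u\|^2,\\
\frac{d}{dt}r^2&=-2\,{\rm Im}\langle u|H|v\rangle-\kappa\|bv\|^2-\gamma\|\sigma_-v\|^2 .
\end{aligned}\tag{S6}$$

Since $u$ contains no photon, $|\langle u|H|v\rangle|=\eta|\langle b^\dagger\sigma_-u|v\rangle|\le\eta sr$. Since every component of $v$ contains a photon, $\|bv\|\ge r$. While $s>0$, we therefore have, almost everywhere,

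$$\dot s\ge-\eta r-\frac\gamma2s,\qquad \dot r\le\eta s-\frac\kappa2r. \tag{S7}$$

The second inequality also holds on the set where $r=0$, because there $\dot r=0$ almost everywhere. The ratio $y=r/s$ thus satisfies

$$\dot y\le\eta(1+y^2)-\frac{\kappa-\gamma}{2}y,\qquad y(0)=0. \tag{S8}$$

By Eq. (S4), $d/c$ satisfies the corresponding equality. The comparison theorem for scalar differential inequalities gives $y\le d/c$ for $t<t_0$. Then

$$\frac{d}{dt}\ln s\ge-\eta\,\frac dc-\frac\gamma2=\frac{d}{dt}\ln c, \tag{S9}$$

so $s\ge c$. In particular $s$ cannot vanish before $t_0$, and the argument applies on the whole interval. This proves Eq. (4).

*Known initial state.* Let $\lambda_j$ denote ordered eigenvalues. Equations (S3) and (4), with the monotonicity of eigenvalues, give

$$\lambda_j(\Lambda_t\rho)\ge\lambda_j(K\rho K^\dagger)=\lambda_j(\rho^{1/2}K^\dagger K\rho^{1/2})\ge c^2\lambda_j(\rho). \tag{S10}$$

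Reaching $\rho_p$ from $\rho_{p_0}$ at a time $t\le t_0$ therefore requires both $p\ge c^2p_0$ and $1-p\ge c^2(1-p_0)$. Free exchange saturates the first condition. Free exchange between two $\pi$ pulses saturates the second. This proves Eq. (5).

*Unknown initial state.* For the input $\mathbb 1/2$, Eq. (S10) reads

$$\Lambda_t(\mathbb 1/2)\ge\tfrac12c(t)^2\,\mathbb 1. \tag{S11}$$

This inequality is linear in $\Lambda_t$, so it holds for randomized controls too. Both populations of this output are at least $c^2/2$. Its trace distance from $\rho_p$ is therefore at least $c^2/2-\min\{p,1-p\}$.

The Pauli twirl followed by free exchange maps every input to $\rho_{c^2/2}$, and a final $\pi$ pulse gives $\rho_{1-c^2/2}$. The bound is thus attained for all $t\le t_{\rm th}$. This proves part (i) and the error formula.

*Warm baths.* A bath of occupation $\bar n$ adds $\kappa\bar n(\mathcal D[a]+\mathcal D[a^\dagger])$ to Eq. (2), which is the average effect of white noise in $\Omega$. A thermal initial state of the resonator is a mixture of coherent states, and so amounts to a random $\alpha(0)$. Thermal noise on the qubit has the form (S5), and pure dephasing is produced by random $\sigma_z$ pulses. Each case is an average over evolutions of the form (S1) that start in the vacuum of $b$. Hence Eq. (S11) remains valid.

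## III. HOLDING THE QUASI-EQUILIBRIUM STATE

Let $0<p<1/2$. After the twirl and free exchange for $t_{\rm th}$, the joint state is

$$\varrho=\tfrac12|\chi\rangle\langle\chi|+\Big(1-\frac{c^2+d^2}{2}\Big)|g,0\rangle\langle g,0|,\qquad |\chi\rangle=c|e,0\rangle-id|g,1\rangle. \tag{S12}$$

It is independent of the input and commutes with $N$. It has $P_e=p$, and the coherence $C=\langle\sigma_+b\rangle$ has modulus $cd/2>0$.

From this time on we use only the detuning $\Delta(t)$, rotations about $z$, and the random pulses (S5). These preserve $[\varrho,N]=0$, so the qubit state stays diagonal. It remains to keep $P_e=p$.

*Choice of the controls.* The exact moment equations are

$$\begin{aligned}
\dot P_e&=2\eta\,{\rm Im}\,C-\gamma P_e+\nu(1-2P_e),\\
\dot n&=-2\eta\,{\rm Im}\,C-\kappa n,\\
\dot C&=(i\Delta-\Gamma)C-i\eta W,
\end{aligned}\tag{S13}$$

where $\Gamma=\nu+(\kappa+\gamma)/2$ and $W=P_e+\langle\sigma_zb^\dagger b\rangle$. They do not close, but we need only the inequalities

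$$|W-P_e|\le n,\qquad |C|^2\le P_en, \tag{S14}$$

the second being Cauchy-Schwarz.

Fix $\varphi\in[0,\pi/2]$ and rotate about $z$ so that $C=Re^{-i\varphi}$ with $R>0$. From that moment, define $R(t)$ and the controls by

$$\dot R=-\Gamma R+\eta W\sin\varphi,\qquad 
\Delta=\frac{\eta W\cos\varphi}{R},\qquad 
\nu=\frac{\gamma p+2\eta R\sin\varphi}{1-2p}. \tag{S15}$$

Here $W(t)$ is calculated from the averaged master equation, so no measurement is involved. The rate $\nu$ is nonnegative while $R>0$.

Substitution in Eq. (S13) gives

$$\frac{d}{dt}(C-Re^{-i\varphi})=(i\Delta-\Gamma)(C-Re^{-i\varphi}).$$

Thus $C=Re^{-i\varphi}$ persists. The other two equations become

$$\frac{d}{dt}(P_e-p)=-(\gamma+2\nu)(P_e-p),\qquad \dot n=2\eta R\sin\varphi-\kappa n. \tag{S16}$$

Hence $P_e=p$ for as long as the solution of Eq. (S15) exists with $R>0$.

*Local existence.* The quantity $W$ depends on the past controls, and we check that this dependence is Lipschitz. With $U=e^{-i\pi\sigma_+\sigma_-/2}$,

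$$-i[\sigma_+\sigma_-,\varrho]=\tfrac12(U\varrho U^\dagger-U^\dagger\varrho U).$$

Together with Eq. (S5), this expresses the difference of two generators acting on $\varrho$ as a combination of qubit-rotated copies of $\varrho$. The coefficients are proportional to $\Delta_1-\Delta_2$ and $\nu_1-\nu_2$.

A rotation raises $\langle N\rangle$ by at most one, the subsequent evolution has $d\langle N\rangle/dt\le\nu$, and $|W|\le\langle N\rangle$ in every state. Duhamel's formula therefore gives

$$|W_1(t)-W_2(t)|\le L\int^t\big(|\Delta_1-\Delta_2|+|\nu_1-\nu_2|\big)\,dt'. \tag{S17}$$

On a bounded interval, $L$ depends only on the initial $\langle N\rangle$ and a bound on the rates. Picard iteration then solves Eq. (S15) locally. The solution continues as long as $R$, $1/R$ and $\langle N\rangle$ stay bounded.

*Global existence.* We use two stages. First take $\varphi=0$. Then $\nu$ is constant, $R$ decays as $e^{-\Gamma t}$ without vanishing, and $n$ decays as $e^{-\kappa t}$. After a finite time, possibly zero, we have $n\le p/2$ and $R=R_1>0$.

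Now switch permanently to $\sin\varphi=\min\{1,\kappa/(2\sqrt2\eta)\}$. Equations (S14) and (S16) give

$$\dot n\le\kappa\big(\sqrt{pn/2}-n\big), \tag{S18}$$

whose right side is negative for $n>p/2$. So $n\le p/2$ from then on. Consequently

$$\frac p2\le W\le\frac{3p}2,\qquad R\le\frac p{\sqrt2},\qquad \nu\le\nu_{\max}=\frac{(\gamma+\kappa/2)p}{1-2p}. \tag{S19}$$

With $\Gamma_{\max}=\nu_{\max}+(\kappa+\gamma)/2$, Eq. (S15) implies $\dot R\ge-\Gamma_{\max}R+\frac12\eta p\sin\varphi$. Therefore

$$R\ge R_{\min}=\min\Big\{R_1,\frac{\eta p\sin\varphi}{2\Gamma_{\max}}\Big\}>0,\qquad |\Delta|\le\frac{3\eta p}{2R_{\min}}. \tag{S20}$$

The solution exists for all time with bounded $\Delta$ and $\nu$, which proves part (ii).

For the 450 mK row of Table I the first stage is unnecessary. The bounds then give $|\Delta|/2\pi\lesssim40$ MHz and $\nu\lesssim5\ \mu{\rm s}^{-1}$.

## IV. BOUNDING THE COHERENT THERMALIZATION TIME

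Set $\gamma=0$, and write the singular values of $K$ as $\cos\theta_1$ and $\cos\theta_2$ with $\theta_j\in[0,\pi/2]$. These play the role of principal angles between subspaces, whose sum is a standard distance [21]. We first show that

$$\theta_1+\theta_2\le\eta t. \tag{S21}$$

Let $G=K^\dagger K$ and $Z=\langle1|V|0\rangle$. Equation (S2) gives $\dot K=-ihK-i\eta\sigma_+Z$, so

$$\dot G=i\eta\,(Z^\dagger\sigma_-K-K^\dagger\sigma_+Z). \tag{S22}$$

Instantaneous rotations leave $G$ unchanged. Since $V$ is a contraction, $Z^\dagger Z\le\mathbb 1-G$. We may thus write $K=UG^{1/2}$ and $Z=Y(\mathbb 1-G)^{1/2}$, with $U$ unitary and $\|Y\|\le1$. In an eigenbasis $G|j\rangle=g_j|j\rangle$,

$$|\langle j|\dot G|j\rangle|\le2\eta\sqrt{g_j(1-g_j)}\;|\langle j|Y^\dagger\sigma_-U|j\rangle|. \tag{S23}$$

For small $\epsilon>0$, the function $f(x)=\arccos\sqrt{\epsilon+(1-2\epsilon)x}$ is smooth on $[0,1]$ and satisfies $2\sqrt{x(1-x)}\,|f'(x)|\le1$. Hence

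$$\Big|\frac{d}{dt}{\rm tr}f(G)\Big|\le\eta\sum_j|\langle j|Y^\dagger\sigma_-U|j\rangle|\le\eta\|\sigma_-\|_1=\eta. \tag{S24}$$

Integrating and letting $\epsilon\to0$ proves Eq. (S21).

Suppose now that $\Lambda_t$ maps every state to $\rho_p$. Its Choi matrix is $\rho_p\otimes\mathbb 1$, and by Eq. (S3) this dominates the rank-one Choi matrix of $\rho\mapsto K\rho K^\dagger$. Equivalently, ${\rm tr}(K^\dagger\rho_p^{-1}K)\le1$. With $q=1-p$ and a suitable ordering of the angles, von Neumann's trace inequality gives

$$\frac{\cos^2\theta_1}{p}+\frac{\cos^2\theta_2}{q}\le1. \tag{S25}$$

The operators $K$ lie in a compact set, so Eqs. (S21) and (S25) also hold for a limit point of controls whose error tends to zero.

Put $S=\theta_1+\theta_2$. Equation (S25) implies $\cos\theta_1\le\sin\theta_2$, so $\pi/2\le S\le\pi$. Define

$$Q=\frac{\mathbf x\mathbf x^{\sf T}}p+\frac{\mathbf y\mathbf y^{\sf T}}q,\qquad \mathbf x=(1,0)^{\sf T},\quad \mathbf y=(\cos S,\sin S)^{\sf T}.$$

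The left side of Eq. (S25) is the quadratic form of $Q$ at the unit vector $(\cos\theta_1,\sin\theta_1)$. One eigenvalue of $Q$ is therefore at most 1. The other exceeds 1, because ${\rm tr}\,Q=1/(pq)\ge4$. Using $\det Q=\sin^2S/(pq)$, we obtain

$$0\ge\det(Q-\mathbb 1)=1-\frac{\cos^2S}{pq}. \tag{S26}$$

Thus $S\ge\pi/2+\arcsin\sqrt{pq}$. With Eq. (S21), this proves Eq. (8).

## V. SOLVING THE ECHO DYNAMICS

Let $\gamma=0$ and $\kappa<4\eta$, so that $t_0$ is finite. After free exchange for $t_0$, the qubit is in $|g\rangle$. The resonator is in an input-dependent state with at most one photon.

Restart the clock and apply $h=A\sigma_x/2$ on the two intervals $[0,t_1]$ and $[t_1,\tau]$. At the end of each interval, undo the rotation generated by $h$. At $t_1$, also apply a $\pi$ rotation about $z$.

*Strong-drive limit.* With $X=b+b^\dagger$, the coupling is $\frac\eta2[\sigma_xX+i\sigma_y(b-b^\dagger)]$. In the frame of the control, its second term oscillates at frequency $A$. As $A\to\infty$, the Hamiltonian reduces to [17]

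$$H_\infty=\frac\eta2\zeta(t)\,\sigma_xX,\qquad \zeta(t)=\begin{cases}+1,&t<t_1,\\-1,&t>t_1.\end{cases} \tag{S27}$$

To justify this on the infinite ladder, expand in $\eta$ and treat the damping exactly. Damping contracts the trace norm and adds no photons. The coupling adds at most one photon, and has norm at most $\eta\sqrt{j+1}$ on states with at most $j$ photons.

The $m$th Dyson term is therefore bounded by $(2\eta\tau)^m\sqrt{(m+1)!}/m!$, which is summable and independent of $A$. In each term the oscillating contributions vanish by the Riemann-Lebesgue lemma. The series thus converges to that of $H_\infty$.

*Exact solution.* Under Eq. (S27), $\langle\sigma_x\rangle$ stays zero. Let $|\pm\rangle$ be the eigenstates of $\sigma_x$, and define

$$F(\xi,t)={\rm tr}\big[e^{i\xi X}\langle+|\varrho(t)|-\rangle\big].$$

The qubit coherence in this basis is $F(0,t)$. With $k=\kappa/2$, the master equation becomes

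$$\partial_tF+(\eta\zeta+k\xi)\,\partial_\xi F=-k\xi^2F. \tag{S28}$$

Along the characteristic $\dot\xi=\eta\zeta+k\xi$ that ends at $\xi(\tau)=0$,

$$F(0,\tau)=e^{-\Phi}F(\xi(0),0),\qquad \Phi=k\int_0^\tau\xi^2\,dt. \tag{S29}$$

If $\xi(0)=0$ as well, the initial resonator state drops out. The two branches of the characteristic are then

$$\xi=\frac\eta k\big(e^{kt}-1\big)\quad(t\le t_1),\qquad \xi=\frac\eta k\big(1-e^{-k(\tau-t)}\big)\quad(t\ge t_1).$$

They join when $e^{-kt_1}=(1+e^{-k\tau})/2$. This fixes the echo time and gives $\xi(t_1)=(\eta/k)\tanh(k\tau/2)$. Using $k\xi=\dot\xi-\eta\zeta$ twice,

$$\Phi=-\eta\int_0^\tau\zeta\xi\,dt=\frac\eta k\big[\eta\tau-2\xi(t_1)\big]=\frac{\eta^2}{k^2}\Big[k\tau-2\tanh\frac{k\tau}2\Big]. \tag{S30}$$

The final Bloch vector is $(0,0,-e^{-\Phi})$ for every input. Since $\Phi$ increases from 0 to $\infty$ with $\tau$, each $0<p<1/2$ is reached at the time given by Eq. (9). A final $\pi$ pulse gives $p>1/2$.

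## VI. PULSES OF FINITE DURATION

Any qubit rotation is a product of transverse rotations. It can therefore be generated in a time $\delta$ by a smooth $\alpha(t)$ that vanishes at both ends, and hence by a smooth bounded $\Omega(t)$.

In the protocols of Sec. II, the ideal state at each pulse has at most one photon. By Duhamel's formula, the coupling and damping during the pulse change the result by at most $2\delta(\sqrt2\eta+\kappa+\gamma)$ in trace norm. For thermalization, this error can be removed entirely by adjusting the probabilities of the pulses.

Fix $t_{\rm th}<t<t_0$. Free exchange acts on Bloch vectors as $\mathbf r\mapsto M\mathbf r+\mathbf m$, with $M={\rm diag}(c,c,c^2)$ and $|\mathbf m|=1-c^2>|1-2p|$. Adding rotations before and after gives the family

$$\mathcal F=\{(O_1MO_2,\,O_1\mathbf m):O_1,O_2\in SO(3)\}\subset\mathbb R^{12}. \tag{S31}$$

The thermalizing channel is the point $(0,\mathbf m_p)$, where $\mathbf m_p$ is the Bloch vector of $\rho_p$. We show that every nonzero linear functional $\ell(M',\mathbf m')={\rm tr}(BM')+\mathbf v\cdot\mathbf m'$ takes a strictly larger value somewhere on $\mathcal F$ than at this point. Its first term has zero average over $O_2$.

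If $\mathbf v\ne0$, choose $O_1$ to align $\mathbf m$ with $\mathbf v$, and choose $O_2$ to make the first term nonnegative. Then $\ell\ge|\mathbf v||\mathbf m|>\mathbf v\cdot\mathbf m_p$.

If $\mathbf v=0$, the first term is not identically zero, because $M$ is invertible and rotations span all real $3\times3$ matrices. Having zero average, it is positive somewhere.

The thermalizing channel therefore lies in the interior of the convex hull of $\mathcal F$, and so in the interior of the hull of finitely many members. It remains in that hull when the members are perturbed slightly. For small enough $\delta$, a suitable random choice among finitely many smooth drives thus thermalizes the qubit exactly at time $t+2\delta$, which can be arbitrarily close to $t_{\rm th}$.

This argument concerns the arrival at $\rho_p$. The holding protocol of Sec. III is exact for instantaneous pulses.
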